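\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Purely imaginary scattering poles]{On the purely imaginary scattering poles of convex bodies of revolution}
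\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge 3$ be odd. Lax and Phillips showed that the number of purely imaginary scattering poles of modulus less than $\s$ of a star-shaped obstacle in $\R^d$ lies between two constant multiples of $\s^{d-1}$. We prove an asymptotic formula for this number for every convex body of revolution, with no assumption of smoothness, curvature or central symmetry. First we express the number through the singular values of an integral operator. Then we find the distribution of these singular values from an extremal problem for pairs of subharmonic functions. As a consequence, the ball has the largest leading constant among convex bodies of revolution of given diameter.
\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

Scattering poles take the place of eigenvalues for the Laplacian on an exterior domain, and a basic problem is to find analogues of Weyl's law for them. Let $d\ge3$ be odd and let $K\subset\R^d$ be a compact obstacle. The resolvent $(-\Delta-k^2)^{-1}$ of the Dirichlet Laplacian on $\R^d\setminus K$ continues meromorphically from $\im k>0$ to $\C$, as an operator from $L^2_{\rm comp}$ to $L^2_{\rm loc}$. Its poles are the scattering poles.

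Melrose proved that a disc of radius $r$ contains $O(r^d)$ poles (\cite{Me}), and for the ball their asymptotic number is known (\cite{St}). Sj\"ostrand and Zworski counted the poles near the real axis for strictly convex obstacles with pinched curvature (\cite{SZ}). The purely imaginary poles, which belong to waves decaying without oscillation, were studied in 1969 by Lax and Phillips (\cite{LP}). Their method was carried further by Beale (\cite{Be}) and, for potentials, by Vasy (\cite{Va}). An account of the known bounds is given in the introduction of \cite{Ch}.

We recall the theorem of Lax and Phillips. Let $N_K(\s)$ be the number of poles $k=-is$ with $0<s<\s$, counted with multiplicity. Let $\gamma_0=0.66274\ldots$ be the positive root of $\sqrt{1+\gamma^2}=\arsinh(1/\gamma)$.

\begin{theorem}[\cite{LP}]\label{thm_LP}
Let $K$ be a smooth star-shaped obstacle which contains a ball of radius $R_1$ and lies in a ball of radius $R_2$. Then
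\[
\frac{(R_1/\gamma_0)^{d-1}}{(d-1)!}\le\liminf_{\s\to\infty}\frac{N_K(\s)}{\s^{d-1}}
\le\limsup_{\s\to\infty}\frac{N_K(\s)}{\s^{d-1}}\le\frac{(R_2/\gamma_0)^{d-1}}{(d-1)!}.
\]
\end{theorem}

This leaves open whether $N_K(\s)/\s^{d-1}$ has a limit, and how the limit depends on $K$. We know of no published answer except for balls. In this paper we answer both questions for all convex bodies of revolution, for instance cones, half balls and egg-shaped bodies.

Let us describe the idea. The number $N_K(\s)$ is governed by the large eigenvalues, of one given sign, of the operator
\begin{equation}\label{eq_def_J}
J_\s f(x)=\int_K\int_{S^{d-1}}e^{\s\omega\cdot(x-y)}f(y)\,d\omega\,dy\qquad\text{on }L^2(K).
\end{equation}
This operator is indefinite. The free Dirac operator commutes with the convolution in (\ref{eq_def_J}) and reverses the sign of its quadratic form. Hence the two signs occur about equally often, and it is enough to count singular values. For a body of revolution, $J_\s$ splits into forms
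\[
\int_{-1}^1f(t)g(-t)(1-t^2)^{m+(d-3)/2}\,dt
\]
on spaces of entire functions. The difficulty is that $f(t)$ and $g(-t)$ obey different growth conditions when $K$ has no centre of symmetry. The singular values are then those of a product of two non-commuting positive operators with exponentially large condition numbers. We bound them from above by choosing one set of Fekete points for both growth conditions at once. From the limit distribution of these points we construct a positive weight on $[-1,1]$, and the polynomials with this weight give the matching lower bound.

Now we state the result. Let $K$ be compact, convex and invariant under rotations about the $x_d$-axis, with $0$ in its interior. Put $h(\rho,s)=\max_{x\in K}(\rho x_1+sx_d)$. For $a>0$ and $t\in\C$ we define
\begin{equation}\label{eq_def_phi}
\phi_a(t)=\inf_{r>0}\left\{h\left(\frac12\Bigl|r+\frac{1-t^2}{r}\Bigr|,\ \re t\right)-a\log r\right\}.
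\end{equation}
We call a finite positive measure $\mu$ on $[-1,1]$ \emph{$(a,\tau)$-admissible} if there are subharmonic functions $v_+$, $v_-$ on $\C$ such that
\begin{align}
&v_\pm(t)\le\phi_a(\pm t),\qquad \Delta v_\pm\ge2\pi\mu &&\text{on }\C,\label{eq_adm1}\\
&v_+(t)+v_-(t)+a\log(1-t^2)\ge\tau &&\text{on }\supp\mu.\label{eq_adm2}
\end{align}
Let $\kappa(a,\tau)$ be the supremum of the total masses of such measures (zero if there is none), and put
\[
\kappa(a)=\sup_{\tau>0}\kappa(a,\tau),\qquad
c(K)=\frac1{(d-3)!}\int_0^\infty\kappa(a)\,a^{d-3}\,da.
\]

\begin{theorem}[Theorem \ref{thm_main}]
For every convex body of revolution $K\subset\R^d$ we have $0<c(K)<\infty$ and
\[
N_K(\s)=c(K)\,\s^{d-1}+o(\s^{d-1})\qquad(\s\to\infty).
\]
\end{theorem}

The formula for $c(K)$ allows us to replace the radius $R_2$ of Theorem \ref{thm_LP} by half the diameter.

\begin{theorem}[Corollary \ref{cor_isodiametric}]
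For every convex body of revolution $K\subset\R^d$ we have
\[
c(K)\le c\Bigl(\frac{K-K}2\Bigr)\le\frac1{(d-1)!}\Bigl(\frac{\diam K}{2\gamma_0}\Bigr)^{d-1},
\]
with equalities for balls.
\end{theorem}

Both convexity and rotational symmetry are used in the proof. We do not settle the problem for a general star-shaped obstacle.

The reduction to an eigenvalue count, with its monotonicity in $\s$, is due to Lax and Phillips. We include a proof that allows corners. The use of potential theory for the widths of classes of analytic functions is classical (see \cite{Wi}). So are Fekete points and polynomials with varying weights in problems with a single growth condition (see \cite{ST}, \cite{BB}).

The paper is arranged as follows. In section \ref{section_index} we compare $N_K(\s)$ with the number of large singular values of $J_\s$. In section \ref{section_Laplace} we pass to entire functions of one variable. Section \ref{section_asymptotics} contains the two bounds for the singular values and the proofs of the main results. Section \ref{section_example} treats the ball and a cone.

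\begin{notation}
A convex body is a compact convex set with non-empty interior $K^\circ$. We always assume that $K$ contains the ball $\{|x|\le r_0\}$ for some $r_0>0$. We write $H_K(\xi)=\max_{x\in K}x\cdot\xi$, and $K_\ve$ is the closed $\ve$-neighbourhood of $K$. Thus $K_\ve\subset(1+\ve/r_0)K$. We denote by $n(K,\s,\theta)$ the number of singular values greater than $\theta$ of $J_\s$ on $L^2(K)$. The \emph{index} of a Hermitian form is the largest dimension of a subspace on which it is negative definite.

The product $\zeta\cdot\zeta'$ on $\C^d$ is bilinear, and $\jp{\zeta}=(1+|\zeta|^2)^{1/2}$. For a positive measure $\mu$ on $[-1,1]$ we write $|\mu|$ for its mass and $U^\mu(t)=\int\log|t-s|\,d\mu(s)$. Subharmonic functions are not identically $-\infty$. The letter $C$ stands for constants independent of $\s$, and $\s\ge1$ in all estimates.

We use H\"ormander's theorem (\cite[Theorem 4.4.2]{H1}) in the following form. If $\psi$ is plurisubharmonic on $\C^n$ and $\beta$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\beta|^2e^{-\psi}<\infty$, then $\bar\partial u=\beta$ has a solution with
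\begin{equation}\label{eq_Hormander}
\int|u|^2e^{-\psi}\jp{\zeta}^{-4}\le\int|\beta|^2e^{-\psi}.
\end{equation}
\end{notation}

\section{Purely imaginary poles and singular values}\label{section_index}

In this section $K$ is any convex body.

\subsection{The poles and the index of a Hermitian form}

Let $G_s$ be the continuation of $(-\Delta+s^2)^{-1}$ on $\R^d$ from $\re s>0$ to $s\in\C$. It is the convolution with $g_s(x)=|x|^{2-d}P(s|x|)e^{-s|x|}$, where $P$ is a real polynomial, and it maps $H^j_{\rm comp}$ to $H^{j+2}_{\rm loc}$. Put
\[
\fq_\s(f)=\langle G_{-\s}f,f\rangle,\qquad \fj_\s(f)=(-1)^{(d-3)/2}\langle J_\s f,f\rangle.
\]
Stone's formula for the free resolvent (\cite[\S3.1]{DZ}), continued to imaginary frequencies, gives
\begin{equation}\label{eq_Stone}
\fq_\s(f)=\langle G_\s f,f\rangle+b\,\s^{d-2}\,\fj_\s(f),\qquad b=\tfrac12(2\pi)^{1-d}.
\end{equation}

\begin{proposition}[cf.\ \cite{LP}]\label{prop_index}
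For $\s>0$ the number $N_K(\s)$ is the index of $\fq_\s$ on $C_c^\infty(K^\circ)$.
\end{proposition}

\begin{proof}
The surface $\Sigma=\partial K$ is Lipschitz. Let $\nu$ be its outer normal and $T\colon H^1_{\rm loc}\to H^{1/2}(\Sigma)$ the trace, and put $S(s)=TG_{-s}T^*$. The operator $S(0)$ is a coercive isomorphism $H^{-1/2}(\Sigma)\to H^{1/2}(\Sigma)$ (\cite{Mc}), and it maps $L^2(\Sigma)$ onto $H^1(\Sigma)$ (\cite{Ve}). Since $\Delta(G_{-s}-G_0)=s^2G_{-s}$, the difference $S(s)-S(0)$ is bounded from $H^{-1/2}(\Sigma)$ to $H^1(\Sigma)$. Hence $S(s)$ is an entire Fredholm family, Hermitian for real $s$, and its kernel lies in $L^2(\Sigma)$. The restriction to $\R^d\setminus K$ of
\begin{equation}\label{eq_resolvent}
G_{-s}-G_{-s}T^*S(s)^{-1}TG_{-s}
\end{equation}
is the Dirichlet resolvent at $k=-is$ when $s<0$, so it gives the continuation.

Let $s>0$ and $0\ne\varphi\in Z=\ker S(s)$. The function $u=G_{-s}T^*\varphi$ satisfies $\Delta u=s^2u$ in $K^\circ$ and vanishes on $\Sigma$, so $u=0$ in $K$. The jump relation for the gradient of a single layer potential (\cite{Ve}) then says that
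\[
\lim_{\delta\to0}\int_{\Sigma\cap\{|x-y|>\delta\}}\nabla g_{-s}(x-y)\varphi(y)\,dy=-\tfrac12\varphi(x)\nu(x)\qquad\text{in }L^2(\Sigma).
\]
We have $s\partial_sg_{-s}=(x\cdot\nabla+d-2)g_{-s}$, and $\nabla g_{-s}$ is real and odd. Therefore
\[
s\langle S'(s)\varphi,\varphi\rangle=\iint(x-y)\cdot\nabla g_{-s}(x-y)\,\varphi(y)\overline{\varphi(x)}\,dy\,dx
=-\int_\Sigma(x\cdot\nu)|\varphi|^2<0,
\]
because $x\cdot\nu\ge r_0$. Thus the form $S'(s)|_Z$ is negative definite.

For $s'$ near $s$, the Schur complement of $S(s')$ on $Z$ is $(s'-s)S'(s)|_Z+O(|s'-s|^2)$. So the index of $S(s')$ increases by $\dim Z$ as $s'$ passes $s$, and $S^{-1}$ has a simple pole at $s$ with residue $(S'(s)|_Z)^{-1}$. The map $\varphi\mapsto u|_{\R^d\setminus K}$ is injective on $Z$, hence the residue of (\ref{eq_resolvent}) has rank $\dim Z$. As $S(0)$ is positive, $N_K(\s)$ equals the index of $S(\s)$.

Let $H^{-1}_K$ be the space of elements of $H^{-1}(\R^d)$ supported in $K$. Given $f\in H^{-1}_K$, take $u\in H^1_0(K^\circ)$ with $(-\Delta+\s^2)u=f$ in $K^\circ$. Then $f-(-\Delta+\s^2)u$ is supported on $\Sigma$, so it equals $T^*\varphi$ for some $\varphi\in H^{-1/2}(\Sigma)$. Every pair $(u,\varphi)$ arises in this way, and
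\[
\fq_\s(f)=\|\nabla u\|^2+\s^2\|u\|^2+\langle S(\s)\varphi,\varphi\rangle.
\]
Hence $\fq_\s$ has index $N_K(\s)$ on $H^{-1}_K$. By dilation and mollification, $C_c^\infty(K^\circ)$ is dense in this space.
\end{proof}

\subsection{The action of the Dirac operator}

Choose Hermitian matrices $\alpha_1,\dots,\alpha_d$ of some size $\ell$ with $\alpha_i\alpha_j+\alpha_j\alpha_i=2\delta_{ij}$, and put $D=-i\sum\alpha_j\partial_j$. We extend our forms componentwise to $\C^\ell$-valued functions, which multiplies indices by $\ell$. The operator $D$ is symmetric, commutes with convolutions, does not enlarge supports and satisfies $D^2=-\Delta$. The kernel of $J_\s$ is annihilated by $\Delta-\s^2$. Thus for $f\in C_c^\infty(\R^d,\C^\ell)$ we have
\begin{equation}\label{eq_Dirac}
\fj_\s(Df)=-\s^2\,\fj_\s(f),\qquad \langle G_\s Df,Df\rangle\le\|f\|^2.
\end{equation}

For compactly supported $f$ we put
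\[
\widehat f(\zeta)=\int e^{\s x\cdot\zeta}f(x)\,dx,\qquad Q=\{\zeta\in\C^d\mid\zeta\cdot\zeta=1\}.
\]
Then
\begin{equation}\label{eq_bilinear}
\int(J_\s f)\,g\,dx=\int_{S^{d-1}}\widehat f(\omega)\,\widehat g(-\omega)\,d\omega.
\end{equation}
Given $\ve>0$, fix a non-zero radial function $0\le\rho\in C_c^\infty(\{3\ve/4<|x|<\ve\})$. Since $\widehat\rho$ is a function of $\zeta\cdot\zeta$, it has a constant value $\varrho_\s$ on $Q$. For large $\s$,
\begin{equation}\label{eq_rho}
\varrho_\s=\int e^{\s x_1}\rho(x)\,dx\ge e^{3\ve\s/4}.
\end{equation}

\begin{proposition}\label{prop_comparison}
For every $\ve>0$ and all large $\s$ we have
\[
n(K,\s,1)\le2N_K(\s)\le n(K_\ve,\s,e^{\ve\s}).
\]
\end{proposition}

\begin{proof}
By density there are subspaces $V_\pm\subset C_c^\infty(K^\circ)$, with $\dim V_++\dim V_-=n(K,\s,1)$, such that $\pm\fj_\s(f)>\|f\|^2$ for $0\ne f\in V_\pm$. Suppose $b\s^d\ge1$. By (\ref{eq_Stone}) and $G_\s\le\s^{-2}$, the form $\fq_\s$ is negative definite on $V_-$. By (\ref{eq_Stone}) and (\ref{eq_Dirac}), we have $\fq_\s(Df)<0$ for $0\ne f\in V_+\otimes\C^\ell$. Proposition \ref{prop_index} gives $\dim V_\pm\le N_K(\s)$, whence the first inequality.

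Next let $V\subset C_c^\infty(K^\circ)$ be a subspace of dimension $N_K(\s)$ on which $\fq_\s$ is negative definite. For $0\ne f\in V$ we have $-b\s^{d-2}\fj_\s(f)>\langle G_\s f,f\rangle$. Further $\fj_\s(\rho*f)=\varrho_\s^2\,\fj_\s(f)$ by (\ref{eq_bilinear}), and $\|\rho*f\|_{H^1}^2\le C\s^2\langle G_\s f,f\rangle$ by Plancherel's theorem. So for large $\s$,
\[
-\fj_\s(g)>e^{\ve\s}\|g\|_{H^1}^2\qquad(g=\rho*f,\ 0\ne f\in V).
\]
By (\ref{eq_Dirac}) we also get $\fj_\s(Dg)>e^{\ve\s}\|Dg\|^2$ for $0\ne g\in(\rho*V)\otimes\C^\ell$. Thus $J_\s$ on $L^2(K_\ve)$ has at least $N_K(\s)$ eigenvalues of each sign with modulus greater than $e^{\ve\s}$.
\end{proof}

The operator $J_\s$ on $L^2(\la K)$ is unitarily equivalent to $\la^dJ_{\la\s}$ on $L^2(K)$, and singular values decrease under compression. Hence
\begin{equation}\label{eq_scaling}
n(K_\ve,\s,\theta)\le n(K,\la\s,\la^{-d}\theta),\qquad\la=1+\ve/r_0.
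\end{equation}

\section{Laplace transforms on the complex sphere}\label{section_Laplace}

\subsection{The range of the Laplace transform}

For $f\in L^2(K)$ we have
\begin{equation}\label{eq_PW}
|\widehat f(\zeta)|\le C\|f\|\,e^{\s H_K(\re\zeta)}.
\end{equation}
We need a converse on $Q$. It is a case of the fundamental principle of Ehrenpreis, with control of the dependence on $\s$.

\begin{lemma}\label{lem_extension}
Let $K$ be a convex body and $\ve>0$. For large $\s$, every holomorphic function $F$ on $Q$ with $|F|\le e^{\s H_K(\re\zeta)}$ is the restriction of $\widehat f$ for some $f\in L^2(K_\ve)$ with $\|f\|\le e^{-\ve\s/2}$.
\end{lemma}

\begin{proof}
Write $H=H_K(\re\zeta)$ and $q=\zeta\cdot\zeta-1$. Take $\chi\in C_c^\infty(\{z\in\C\mid|z|<1/2\})$ equal to $1$ near $0$, and put
\[
F_0(\zeta)=\chi(\s\jp{\zeta}q)\,F\bigl((1+q)^{-1/2}\zeta\bigr).
\]
On the support of the first factor, $(1+q)^{-1/2}\zeta$ is a point of $Q$ within distance $1/\s$ of $\zeta$. Hence $|F_0|\le Ce^{\s H}$, and the smooth $\bar\partial$-closed form $\beta=q^{-1}\bar\partial F_0$ satisfies $|\beta|\le C\s^2\jp{\zeta}^3e^{\s H}$. Solve $\bar\partial u=\beta$ by (\ref{eq_Hormander}) with $\psi=2\s H+(2d+8)\log\jp{\zeta}$. Then $F_1=F_0-qu$ is entire and equals $F$ on $Q$. The mean value inequality on balls of radius $1/\s$ gives
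\[
|F_1|\le C\s^M\jp{\zeta}^Me^{\s H},
\]
where $M$ depends only on $d$.

By the Paley--Wiener--Schwartz theorem (\cite[Theorem 7.3.1]{H2}), $F_1=\widehat{f_1}$ for a distribution $f_1$ supported in $K$. Its Fourier transform at a real point $\xi$ is at most $C\s^M\jp{\xi}^M$ in modulus. By (\ref{eq_rho}), the function $f=\varrho_\s^{-1}\rho*f_1$ has the required properties.
\end{proof}

\subsection{Expansion in spherical harmonics}

From now on $K$ is a convex body of revolution about the $x_d$-axis. We write $x=(x',x_d)$ and $\zeta=(\zeta',t)$. Let $\cY_m$ be the space of homogeneous harmonic polynomials of degree $m$ in $x'$, with the norm of $L^2(S^{d-2})$. Then
\begin{equation}\label{eq_dim}
\dim\cY_m\sim\frac{2m^{d-3}}{(d-3)!}\qquad(m\to\infty).
\end{equation}
Let $\cH(K)$ be the $L^2$-space of the half section $\{(|x'|,x_d)\mid x\in K\}$ with the measure $r^{d-2}\,dr\,dx_d$. We have $L^2(K)=\bigoplus_m\cY_m\otimes\cH(K)$, where $Y\otimes\varphi$ is the function $Y(x'/|x'|)\,\varphi(|x'|,x_d)$.

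By the Funk--Hecke formula, $\int_{S^{d-2}}e^{\xi\cdot\eta}Y(\eta)\,d\eta$ is the product of $Y(\xi)$ and an entire function of $\xi\cdot\xi$ which is the same for all $Y\in\cY_m$. Since $\zeta'\cdot\zeta'=1-t^2$ on $Q$, we obtain
\[
\widehat{Y\otimes\varphi}\,(\zeta)=Y(\zeta')\,L_m\varphi(t)\qquad(\zeta\in Q)
\]
with an entire function $L_m\varphi$ independent of $Y$. Use real orthonormal bases of the $\cY_m$ in (\ref{eq_bilinear}). We find that the singular values of $J_\s$ are those of the bilinear forms
\[
B_m(\varphi,\psi)=\int_{-1}^1L_m\varphi(t)\,L_m\psi(-t)\,w_m(t)\,dt,\qquad w_m(t)=(1-t^2)^{m+(d-3)/2},
\]
on $\cH(K)$, each repeated $\dim\cY_m$ times. Let $n_m(K,\s,\theta)$ be the number of singular values of $B_m$ greater than $\theta$. Then
\begin{equation}\label{eq_sum_m}
\frac{n(K,\s,\theta)}{\s^{d-1}}=\int_0^\infty\frac{\dim\cY_{\lfloor a\s\rfloor}}{\s^{d-3}}\cdot\frac{n_{\lfloor a\s\rfloor}(K,\s,\theta)}{\s}\,da.
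\end{equation}

\begin{lemma}\label{lem_L_m}
\begin{enumerate}[$(1)$]
\item Let $\varphi\in\cH(K)$ with $\|\varphi\|\le1$. Then
\begin{align*}
|L_m\varphi(t)|&\le Ce^{\s\phi_{m/\s}(t)}&&(m\ge1,\ t\in\C),\\
|L_m\varphi(t)|&\le2^{-m}e^{C\s}&&(m\ge0,\ |t|\le5).
\end{align*}
\item Fix $A,\ve>0$. Let $\s$ be large and $1\le m\le A\s$. If $f$ is entire and
\[
\log|f(t)|\le\s\bigl(\phi_{m/\s}(t)+\ve|\re t|\bigr),
\]
then $f=L_m\varphi$ for some $\varphi\in\cH(K_{2\ve})$ with $\|\varphi\|\le e^{-\ve\s/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a point $\zeta=(\zeta_1,\zeta_2,0,\dots,0,t)$ of $Q$, and put $z=\zeta_1+i\zeta_2$, $z'=\zeta_1-i\zeta_2$. Then $zz'=1-t^2$ and $|\re\zeta'|=\frac12|z+\overline{z'}|$. If $r=|z|>0$ this gives
\begin{equation}\label{eq_H_on_Q}
H_K(\re\zeta)=h\Bigl(\frac12\Bigl|r+\frac{1-t^2}r\Bigr|,\ \re t\Bigr).
\end{equation}
Let $Y=(x_1+ix_2)^m$, so that $C^{-1}(1+m)^{-d}\le\|Y\|\le C$. We apply (\ref{eq_PW}) to $Y\otimes\varphi$ and use (\ref{eq_H_on_Q}). Taking the infimum over $r$, or taking $r=2$, we get (1).

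For (2) put $F(\zeta)=Y(\zeta')f(t)$. Any $\zeta\in Q$ is carried by an element of $O(d-1)$ to a point of the above form with $|z|\ge|z'|$. On the real plane corresponding to the coordinates $z,z'$, the linear form $x_1+ix_2$ equals $c_1z+c_2z'$. Its modulus is at most $1$ on the unit circle $z'=\bar z$, $|z|=1$, so $|c_1|+|c_2|\le1$. Therefore $|Y(\zeta')|\le|z|^m$.

Now (\ref{eq_def_phi}) and (\ref{eq_H_on_Q}) show that $|F|\le\exp(\s H_{K_\ve}(\re\zeta))$ on $Q$. By Lemma \ref{lem_extension}, $F$ is the transform of a function in $L^2(K_{2\ve})$ of norm at most $e^{-\ve\s/2}$. Let $Y\otimes\varphi$ be its orthogonal projection to $Y\otimes\cH(K_{2\ve})$. The orthogonality of spherical harmonics on the real sphere gives $L_m\varphi=f$, and the lower bound for $\|Y\|$ gives the estimate.
\end{proof}

\begin{lemma}\label{lem_phi}
We have $\phi_a(\bar t)=\phi_a(t)$. For $a,a'$ in a compact subset of $(0,\infty)$,
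\[
|\phi_a(t)-\phi_{a'}(t')|\le C|t-t'|+C|a-a'|\log(2+|t|).
\]
\end{lemma}

\begin{proof}
The first assertion is clear. The first term in (\ref{eq_def_phi}) is unchanged by $r\mapsto|1-t^2|/r$, so the infimum may be taken over $r^2\ge|1-t^2|$. For $\rho\ge0$ we have $r_0\rho\le h(\rho,s)\le C(\rho+|s|)$. Comparing with the value at $r=\jp{t}$, we may further restrict to $C^{-1}\jp{t}\le r\le C\jp{t}$. For such $r$ the expression in (\ref{eq_def_phi}) has a bounded Lipschitz constant on the unit disc about $t$, and its derivative in $a$ is $O(\log(2+|t|))$.
\end{proof}

\section{The asymptotic formula}\label{section_asymptotics}

\subsection{Admissible measures}

We recall two results of potential theory.

The first is \cite[Theorem 4.1.9]{H2}. A sequence of subharmonic functions on $\C$ which is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. If $v_k\to v$ in $L^1_{\rm loc}$, then Hartogs' lemma
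\[
\limsup_k\,\sup_E\,(v_k-\phi)\le\sup_E\,(v-\phi)
\]
holds for compact $E$ and continuous $\phi$. In particular $\limsup v_k(x_k)\le v(x)$ whenever $x_k\to x$.

The second is the domination principle (\cite[Lemma 6.5]{BT}; see also \cite[Theorem II.3.2]{ST}). Let $\mu\ne0$, and suppose that $U^\mu$ is bounded below on $\supp\mu$, hence on $\C$ by the maximum principle for potentials. If $\psi$ is subharmonic, $\psi\le|\mu|\log^+|t|+O(1)$, and $\psi\le U^\mu$ on $\supp\mu$, then $\psi\le U^\mu$ on $\C$.

\begin{lemma}\label{lem_envelope}
Fix $a$, $\mu$ and a sign. If some subharmonic function satisfies $(\ref{eq_adm1})$, then there is a largest one. It has the form $U^\mu+u_\pm$, where $u_\pm$ is subharmonic and $u_\pm(\bar t)=u_\pm(t)$.
\end{lemma}

\begin{proof}
Each such function is $U^\mu+u$ with $u$ subharmonic. By the maximum principle on large discs, these $u$ are locally uniformly bounded above. The upper semicontinuous regularization $u_\pm$ of their supremum is subharmonic and equals the supremum almost everywhere. So $U^\mu+u_\pm\le\phi_a(\pm t)$ almost everywhere, and hence everywhere since $\phi_a$ is continuous. The symmetry follows from maximality.
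\end{proof}

Thus, in verifying admissibility, we may let $v_\pm$ depend on the point at which (\ref{eq_adm2}) is tested.

\begin{lemma}\label{lem_closed}
Let $a_k\to a>0$, $\tau_k\to\tau$, $\eta_k\to0$, and let $\mu_k\to\mu$ weakly on $[-1,1]$. Suppose that for each $k$ and each $x\in\supp\mu_k$ there are subharmonic functions $v_\pm$ with
\begin{gather*}
v_\pm(t)\le\phi_{a_k}(\pm t)+\eta_k,\qquad\Delta v_\pm\ge2\pi(\mu_k-\eta_k\delta_x),\\
v_+(x)+v_-(x)+a_k\log(1-x^2)\ge\tau_k.
\end{gather*}
Then $\mu$ is $(a,\tau)$-admissible, unless it is zero.
\end{lemma}

\begin{proof}
Given $x\in\supp\mu$, choose $x_k\in\supp\mu_k$ tending to $x$, and let $v_{\pm,k}$ be the corresponding functions. They are locally bounded above, and so the numbers $v_{\pm,k}(x_k)$ are bounded below. A subsequence therefore converges in $L^1_{\rm loc}$. The limits satisfy (\ref{eq_adm1}), and by Hartogs' lemma they satisfy (\ref{eq_adm2}) at $x$.
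\end{proof}

Admissibility is preserved when $\mu$ is multiplied by a number in $(0,1)$. So the lemma shows that $\kappa(a,\tau)$ is upper semicontinuous, and in particular measurable. It is non-increasing in $\tau$.

\subsection{The upper bound}

For $\tau\ge0$ we put
\[
I_m(\s,\tau)=\frac1\s\int_\tau^\infty n_m(K,\s,e^{\tau'\s})\,d\tau'.
\]

\begin{proposition}\label{prop_upper}
We have $I_m(\s,\tau)\le C$ for all $m$, and $I_m(\s,\tau)=0$ for $m>C\s$. If $\s\to\infty$ and $m/\s\to a>0$, then
\[
\limsup I_m(\s,\tau)\le\int_\tau^\infty\kappa(a,\tau')\,d\tau'.
\]
\end{proposition}

\begin{proof}
Let $s_1\ge s_2\ge\cdots$ be the singular values of $B_m$. By Lemma \ref{lem_L_m}\,(1), we have $s_1<1$ for $m>C\s$, which proves the vanishing. Let $e_t$ be the functional $\varphi\mapsto L_m\varphi(t)$ on $\cH(K)$. For $t_1,\dots,t_n\in[-1,1]$ put
\[
\mathcal D(t_1,\dots,t_n)=\|e_{t_1}\wedge\dots\wedge e_{t_n}\|\,\|e_{-t_1}\wedge\dots\wedge e_{-t_n}\|\prod_{j=1}^nw_m(t_j),
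\]
with $\mathcal D=1$ for $n=0$. Andr\'eief's identity reads
\[
\det\bigl(B_m(\varphi_i,\psi_j)\bigr)=\frac1{n!}\int_{[-1,1]^n}\det\bigl(e_{t_j}(\varphi_i)\bigr)\det\bigl(e_{-t_j}(\psi_i)\bigr)\prod_jw_m(t_j)\,dt_j.
\]
Applied to singular vectors, it gives $s_1\cdots s_n\le2\max\mathcal D(t_1,\dots,t_n)$, as $2^n/n!\le2$. Hence
\begin{equation}\label{eq_I_F}
\s^2I_m(\s,\tau)=\max_{n\ge0}\bigl\{\log(s_1\cdots s_n)-n\tau\s\bigr\}\le\log2+\mathcal F(\tau),
\end{equation}
where
\[
\mathcal F(\tau)=\max_{n\ge0}\ \max_{t_1,\dots,t_n}\bigl\{\log\mathcal D(t_1,\dots,t_n)-n\tau\s\bigr\}.
\]

Let us check that this maximum exists. An entire function with $k$ zeros in $[-1,1]$ is bounded on $[-1,1]$ by $2^{-k}$ times its maximum on $|t|=5$. By Lemma \ref{lem_L_m}\,(1), the distance from $e_t$ to the span of $k$ functionals at distinct points of $[-1,1]$ is therefore at most
\begin{equation}\label{eq_distance}
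2^{-m-k}e^{C\s}\qquad(-1\le t\le1).
\end{equation}
So $\log\mathcal D\le Cn\s-n(n-1)\log2$, and the maximum is attained.

Let $t_1,\dots,t_n$ be a maximizing configuration, and write $n=n(\tau)$. Since $\mathcal F\ge0$, the points are distinct. Deleting $t_j$ divides $\mathcal D$ by $d_j^+d_j^-w_m(t_j)$, where $d_j^\pm$ is the distance from $e_{\pm t_j}$ to the span of the $e_{\pm t_i}$ with $i\ne j$. By maximality,
\begin{equation}\label{eq_Fekete}
d_j^+d_j^-w_m(t_j)\ge e^{\tau\s}\qquad(1\le j\le n).
\end{equation}
Together with (\ref{eq_distance}) this shows that $n(\tau)\le C\s$, and that $n(\tau)=0$ for $\tau>C$. The function $\mathcal F$ is convex and piecewise linear, with slope $-\s n(\tau)$ at its points of differentiability. Thus
\begin{equation}\label{eq_F_integral}
\mathcal F(\tau)=\s\int_\tau^\infty n(\tau')\,d\tau',
\end{equation}
and $I_m(\s,\tau)\le C$ follows.

Now fix $\tau$, and let $\s\to\infty$ with $m/\s\to a$. Put $\mu_\s=\s^{-1}\sum_j\delta_{t_j}$. For each $j$ there are unit vectors $\varphi_\pm$ such that $L_m\varphi_\pm(\pm t_i)=0$ for $i\ne j$ and $|L_m\varphi_\pm(\pm t_j)|=d_j^\pm$. Consider the functions
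\[
v_\pm(t)=\s^{-1}\log|L_m\varphi_\pm(\pm t)|.
\]
By Lemma \ref{lem_L_m}\,(1), (\ref{eq_Fekete}) and $w_m\le(1-t^2)^m$, they satisfy the hypotheses of Lemma \ref{lem_closed} for $\mu_\s$ at $x=t_j$, with $a_k=m/\s$ and $\eta_k=C/\s$. So every non-zero weak limit of $\mu_\s$ is $(a,\tau)$-admissible, and
\[
\limsup n(\tau)/\s\le\kappa(a,\tau).
\]
The assertion follows from (\ref{eq_I_F}), (\ref{eq_F_integral}) and the reverse Fatou lemma.
\end{proof}

\subsection{The lower bound}

We begin with two lemmas on entire functions. Limits are taken along a sequence $\s\to\infty$. The first lemma is a version of the well-known approximation of subharmonic functions by logarithms of entire functions.

\begin{lemma}\label{lem_approximation}
Let $u$ be subharmonic on $\C$. There are entire functions $E_\s$ such that $\s^{-1}\log|E_\s|^2\to u$ in $L^1_{\rm loc}$ and
\begin{equation}\label{eq_E_bound}
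|E_\s(t)|^2\le C\s^{10}\jp{t}^6\exp\Bigl(\s\sup_{|z-t|\le1/\s}u(z)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $u(z)>-\infty$. By the Ohsawa--Takegoshi theorem (\cite{OT}), there is a holomorphic function $E^0$ on the unit disc about $z$ with $E^0(z)=e^{\s u(z)/2}$ and $\int|E^0|^2e^{-\s u}\le C$, where $C$ is absolute. Let $\chi$ be a fixed cutoff function in this disc, equal to $1$ near $z$. Solve $\bar\partial\eta=E^0\bar\partial\chi/(t-z)$ by (\ref{eq_Hormander}), with $z$ as origin and $\psi=\s u$. Then $E^z=\chi E^0-(t-z)\eta$ is entire, and
\[
E^z(z)=e^{\s u(z)/2},\qquad\int|E^z|^2e^{-\s u}\jp{t-z}^{-6}\le C.
\]

Choose $z_1,z_2,\dots$ so that the points $(z_j,u(z_j))$ are dense in the graph of $u$ over $\{u>-\infty\}$. Let $k=k(\s)\to\infty$ so slowly that $k\le\s$ and $|z_j|\le\s$ for $j\le k$. Put $E_\s=\sum_{j\le k}c_jE^{z_j}$ with $|c_j|\le1$. If the $c_j$ are independent and uniformly distributed in the unit disc, each of the inequalities
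\[
|E_\s(z_j)|\ge(2k)^{-1}e^{\s u(z_j)/2}\qquad(j\le k)
\]
fails with probability at most $(2k)^{-2}$. We fix the $c_j$ so that all of them hold.

We have $\int|E_\s|^2e^{-\s u}\jp{t}^{-6}\le C\s^8$, and the mean value inequality gives (\ref{eq_E_bound}). Thus the functions $\s^{-1}\log|E_\s|^2$ form a relatively compact sequence in $L^1_{\rm loc}$. Any subharmonic limit $\tilde u$ satisfies $\tilde u\le u$ by (\ref{eq_E_bound}), and $\tilde u(z_j)\ge u(z_j)$ by Hartogs' lemma. The choice of the $z_j$ and the upper semicontinuity of $\tilde u$ give $\tilde u=u$.
\end{proof}

\begin{lemma}\label{lem_interval}
Let $W_\s$ be entire functions such that $\s^{-1}\log|W_\s|$ converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Then
\[
v(x)\le\liminf\frac1\s\log\int_{-1}^1|W_\s(t)|\,dt\qquad(-1<x<1).
\]
\end{lemma}

\begin{proof}
Let $I=[x-\delta,x+\delta]\subset[-1,1]$. Near $[-1,1]$ write each $\s^{-1}\log|W_\s|$ as the sum of a harmonic function and the potential of its Riesz measure multiplied by a fixed cutoff function. The measures converge weakly, the harmonic parts converge locally uniformly, and $z\mapsto\int_I\log|t-z|\,dt$ is continuous. Hence $\int_I\s^{-1}\log|W_\s|\to\int_Iv$. By Jensen's inequality, the right-hand side of the assertion is at least the mean of $v$ over $I$.

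We may assume $v(x)>-\infty$. For $z\ne x$, the mean of $\log|t-z|-\log|x-z|$ over $t\in I$ is bounded below by an absolute constant, and it tends to $0$ with $\delta$. By the Riesz decomposition and Fatou's lemma, the lower limit of the mean of $v$ over $I$, as $\delta\to0$, is at least $v(x)$.
\end{proof}

\begin{proposition}\label{prop_lower}
Let $\ve>0$. If $\s\to\infty$ and $m/\s\to a>0$, then
\[
\liminf\s^{-1}n_m(K_{2\ve},\s,e^{\tau\s})\ge\kappa(a,\tau).
\]
\end{proposition}

\begin{proof}
Let $\mu\ne0$ be $(a,\tau)$-admissible, and take $v_\pm=U^\mu+u_\pm$ as in Lemma \ref{lem_envelope}. By (\ref{eq_adm2}) we have $\supp\mu\subset(-1,1)$, and the functions $U^\mu$, $u_\pm$ are bounded on $\supp\mu$.

First we construct a positive weight. Let $E_\pm$ be the functions given by Lemma \ref{lem_approximation} for $u_\pm$, and put
\[
F_\pm(t)=E_\pm(t)\,\overline{E_\pm(\bar t)}\,\Bigl(\frac{\sinh t}t\Bigr)^M,\qquad M=6+\lceil C_1|a\s-m|\rceil=o(\s),
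\]
where $C_1$ is the constant of Lemma \ref{lem_phi}. Then $F_\pm\ge0$ on $\R$. Since $u_\pm(\bar t)=u_\pm(t)$, we have $\s^{-1}\log|F_\pm|\to u_\pm$ in $L^1_{\rm loc}$. On $|t|\ge2$ the function $U^\mu$ is Lipschitz and $u_\pm\le\phi_a(\pm t)-U^\mu$. Also $|\sinh t/t|\le Ce^{|\re t|}/(2+|t|)$. So (\ref{eq_E_bound}) and Lemma \ref{lem_phi} give, uniformly for $|t|\ge3$,
\begin{equation}\label{eq_F_bound}
\s^{-1}\log|F_\pm(t)|\le\phi_{m/\s}(\pm t)+\ve|\re t|-U^\mu(t)+o(1).
\end{equation}

Let $\mathcal P$ be the space of polynomials of degree at most $\s|\mu|$, with the norm
\[
\|p\|^2=\int_{-1}^1|p|^2F_+F_-w_m\,dt.
\]
We claim that, uniformly for $t\in\C$ and $\|p\|=1$,
\begin{equation}\label{eq_claim}
\s^{-1}\log|p(t)F_\pm(t)|\le\phi_{m/\s}(\pm t)+\ve|\re t|-\frac\tau2+o(1).
\end{equation}
It suffices to show that every sequence $p=p_\s$ of norm $1$ has a subsequence satisfying (\ref{eq_claim}). Put $c_\s=\s^{-1}\log\max_{|t|\le1}|p_\s|$. The functions $\s^{-1}\log|p_\s|-c_\s$ are at most $|\mu|\log^+|t|$, and their maximum on the unit disc is $0$. After passing to a subsequence, they converge in $L^1_{\rm loc}$ to a subharmonic function $\psi\le|\mu|\log^+|t|$, and $c_\s\to c\in[-\infty,\infty]$.

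We apply Lemma \ref{lem_interval} to
\[
W_\s(t)=e^{-2\s c_\s}\,p_\s(t)\,\overline{p_\s(\bar t)}\,F_+(t)F_-(t)w_m(t).
\]
This function is non-negative on $[-1,1]$, with integral $e^{-2\s c_\s}$. For every real $c'\le c$ we obtain
\[
2\psi+u_++u_-+a\log(1-t^2)\le-2c'\qquad\text{on }(-1,1).
\]
In view of (\ref{eq_adm2}) this gives $\psi+c'\le U^\mu-\tau/2$ on $\supp\mu$, and then on $\C$ by the domination principle. In particular $c\ne+\infty$. Hence either $\s^{-1}\log|p_\s|$ tends to $-\infty$ locally uniformly, or it converges to a function which is at most $U^\mu-\tau/2$. In the latter case the limit of $\s^{-1}\log|p_\s F_\pm|$ is at most $v_\pm-\tau/2\le\phi_a(\pm t)-\tau/2$.

In both cases Hartogs' lemma proves (\ref{eq_claim}) for $|t|\le3$. It also gives
\[
\s^{-1}\log|p_\s|\le U^\mu-\frac\tau2+o(1)\qquad\text{on }|t|=3.
\]
Since $\deg p_\s\le\s|\mu|$, this extends to $|t|\ge3$ by the maximum principle. Adding (\ref{eq_F_bound}), we get the claim.

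By (\ref{eq_claim}) and Lemma \ref{lem_L_m}\,(2), for large $\s$ and every $p\in\mathcal P$ there are $\varphi_p^\pm\in\cH(K_{2\ve})$ with
\[
L_m\varphi_p^\pm(\pm t)=p(t)F_\pm(t),\qquad\|\varphi_p^\pm\|\le e^{-\tau\s/2-\ve\s/8}\|p\|.
\]
We choose the solutions of least norm, so that they are linear in $p$. Then
\[
B_m(\varphi_p^+,\varphi_q^-)=\int_{-1}^1pq\,F_+F_-w_m\,dt.
\]
In a real orthonormal basis of $\mathcal P$, the matrix of the right-hand side is the identity. Therefore $B_m$ has at least $\dim\mathcal P\ge\s|\mu|$ singular values greater than $e^{\tau\s}$ on $\cH(K_{2\ve})$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm_main}
Let $d\ge3$ be odd and let $K\subset\R^d$ be a convex body of revolution. Then
\[
\lim_{\s\to\infty}\frac{N_K(\s)}{\s^{d-1}}=c(K),\qquad0<c(K)<\infty.
\]
\end{theorem}

\begin{proof}
For $\tau>0$ we put
\[
\mathcal N_\s(\tau)=\frac{n(K,\s,e^{\tau\s})}{\s^{d-1}},\qquad
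\Phi(\tau)=\frac2{(d-3)!}\int_0^\infty\kappa(a,\tau)\,a^{d-3}\,da.
\]
Both functions are non-increasing, and $\Phi(\tau)\to2c(K)$ as $\tau\to0$. By (\ref{eq_dim}), (\ref{eq_sum_m}), Proposition \ref{prop_lower} and Fatou's lemma,
\[
\liminf\s^{1-d}\,n(K_{2\ve},\s,e^{\tau\s})\ge\Phi(\tau).
\]
Applying (\ref{eq_scaling}) and letting $\ve\to0$, we find
\begin{equation}\label{eq_liminf}
\liminf\mathcal N_\s(\tau')\ge\Phi(\tau)\qquad(0<\tau'<\tau).
\end{equation}
With the first inequality of Proposition \ref{prop_comparison}, this gives
\[
\liminf N_K(\s)/\s^{d-1}\ge c(K).
\]

By (\ref{eq_liminf}) we have $\liminf\mathcal N_\s\ge\Phi$ almost everywhere, so $\liminf\int_\tau^\infty\mathcal N_\s\ge\int_\tau^\infty\Phi$. On the other hand, (\ref{eq_dim}), (\ref{eq_sum_m}), Proposition \ref{prop_upper} and the reverse Fatou lemma show that $\int_\tau^\infty\mathcal N_\s$ is bounded, with upper limit at most $\int_\tau^\infty\Phi$. Therefore
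\[
\lim_{\s\to\infty}\int_\tau^\infty\mathcal N_\s=\int_\tau^\infty\Phi<\infty\qquad(\tau>0).
\]
Subtracting these limits for $\tau/2$ and $\tau$, and using monotonicity, we obtain
\[
\limsup\mathcal N_\s(\tau)\le\Phi(\tau/2)\le2c(K),\qquad\Phi(\tau/2)<\infty.
\]

Now let $\ve>0$, $\la=1+\ve/r_0$ and $\tau=\ve/(2\la)$. For large $\s$, Proposition \ref{prop_comparison} and (\ref{eq_scaling}) give
\[
2N_K(\s)\le(\la\s)^{d-1}\mathcal N_{\la\s}(\tau).
\]
Hence $\limsup N_K(\s)/\s^{d-1}$ is finite and at most $\la^{d-1}c(K)$. Letting $\ve\to0$ proves the formula and the finiteness of $c(K)$. Finally $N_K$ increases with $K$ by Proposition \ref{prop_index}, so $c(K)>0$ by Theorem \ref{thm_LP} for a ball.
\end{proof}

\begin{corollary}\label{cor_isodiametric}
Let $K^*=\frac12(K-K)$. Then
\[
c(K)\le c(K^*)\le\frac1{(d-1)!}\Bigl(\frac{\diam K}{2\gamma_0}\Bigr)^{d-1}.
\]
\end{corollary}

\begin{proof}
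The function $h$ for $K^*$ is $\frac12\bigl(h(\rho,s)+h(\rho,-s)\bigr)$. So the function $\phi_a^*$ attached to $K^*$ is even in $t$, and
\[
\phi_a^*(t)\ge\tfrac12\bigl(\phi_a(t)+\phi_a(-t)\bigr).
\]
Suppose that $\mu$ is $(a,\tau)$-admissible for $K$ with the pair $v_\pm$. Then it is $(a,\tau)$-admissible for $K^*$, with both functions equal to $\frac12(v_++v_-)$. This proves the first inequality. The body $K^*$ lies in the ball of radius $\frac12\diam K$ about $0$. Since $c$ increases with the body, the second inequality follows from Theorem \ref{thm_LP} for this ball.
\end{proof}

\begin{remark}
Section \ref{section_index} and Lemma \ref{lem_extension} hold for every convex body. The symmetry is essential in Proposition \ref{prop_lower}. In one variable the two functions $v_\pm$ have the common summand $U^\mu$, so the same polynomials can be used on both sides of $B_m$. We have no substitute for this in several variables.
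\end{remark}

\section{Examples}\label{section_example}

First let $K$ be the unit ball, where the singular values can be written down. For each spherical harmonic of degree $l$ on $S^{d-1}$, the operator $J_\s$ has one non-zero eigenvalue, namely
\[
(-1)^l(2\pi)^d\s^{2-d}\int_0^1I_{l+d/2-1}(\s r)^2\,r\,dr,
\]
where $I_\nu$ is the modified Bessel function. The signs alternate, in agreement with (\ref{eq_Dirac}). If $l/\s\to y$, then by Debye's expansion the modulus of this eigenvalue is
\[
\exp\Bigl(2\s\bigl(\sqrt{1+y^2}-y\arsinh y\bigr)+o(\s)\Bigr).
\]
The main term of the exponent is positive exactly when $y<1/\gamma_0$. The space $\cY_m$ occurs once in each degree $l\ge m$. So for $m/\s\to a$, the form $B_m$ has $\s\max(1/\gamma_0-a,0)+o(\s)$ singular values greater than $1$. We have
\[
\frac1{(d-3)!}\int_0^{1/\gamma_0}\Bigl(\frac1{\gamma_0}-a\Bigr)a^{d-3}\,da=\frac{\gamma_0^{1-d}}{(d-1)!},
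\]
which is the constant of Lax and Phillips.

Next let $d=3$, and let $K$ be the cone obtained by rotating an equilateral triangle of side $1$ about an altitude. It has no centre of symmetry. With the origin at the centre of the triangle,
\[
h(\rho,s)=\max\Bigl(\frac s{\sqrt3},\ \frac{|\rho|}2-\frac s{2\sqrt3}\Bigr).
\]
The inradius is $1/(2\sqrt3)$ and the circumradius is $1/\sqrt3$. Comparison with balls therefore places the lower and upper limits of $N_K(\s)/\s^2$ between $1/(24\gamma_0^2)$ and $1/(6\gamma_0^2)$. By Theorem \ref{thm_main} the two limits are equal. Since $\diam K=1$, Corollary \ref{cor_isodiametric} gives
\[
\frac1{24\gamma_0^2}\le\lim_{\s\to\infty}\frac{N_K(\s)}{\s^2}\le\frac1{8\gamma_0^2}.
\]

\end{document}
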